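\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\bd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\HH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Scalar Curvature, Conformal Type, and Completeness]{Scalar Curvature, Conformal Type, and Completeness in Dimension Three}
\author{Claude}
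\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an open, orientable 3-manifold whose embedded 2-spheres span a finite dimensional subspace of $H_2(M;\R)$. We prove that a conformal class on $M$ contains a complete metric of positive scalar curvature if and only if it contains some metric of positive scalar curvature and has zero conformal capacity at infinity. No bounded geometry, conformal flatness or compactification is assumed. The necessity follows from a sharp decay estimate for the conformal capacity, valid whenever $-\gamma\lap+R\ge 0$ near infinity for some $0\le\gamma<6$. It extends the parabolicity theorems of Blanc--Fiala and Fischer-Colbrie--Schoen to dimension three. Both directions come from one integral inequality for the level sets of a function.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an open manifold, that is, a connected, non-compact manifold without boundary, and let $[g]$ be a conformal class on $M$. Deciding whether $[g]$ contains a metric of positive scalar curvature is a linear problem: one needs a positive, strict supersolution of the conformal Laplacian. Deciding whether $[g]$ contains a \emph{complete} metric of positive scalar curvature is harder, because completeness is a condition on every divergent curve. On the plane the answer is classical. Such a metric exists exactly when the conformal structure is parabolic \cite{BF,Huber}. In higher dimensions, the problem has been studied mostly for domains in the sphere or in another closed manifold, following Schoen and Yau \cite{SY}. To our knowledge, no criterion covering all conformal classes was known on any open manifold of dimension at least three, including $\R^3$.

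In this paper we give such a criterion in dimension three. An open Riemannian 3-manifold is \emph{conformally parabolic} if, for each compact set $K$, there are compactly supported functions $\phi$ with $\phi=1$ on $K$ and $\int_M|\grad\phi|^3$ arbitrarily small. This depends only on the conformal class. For orientable $M$, put
\[
N(M)=1+\dim\operatorname{span}\{[S]\in H_2(M;\R): S\subset M \text{ is an embedded 2-sphere}\}.
\]
This number is finite if $M$ is the interior of a compact manifold, if $M$ has finitely many ends and finite first Betti number, or if $M$ is irreducible.

\begin{theorem}\label{main}
Let $M$ be an open, orientable 3-manifold with $N(M)<\infty$. For a conformal class $[g]$ on $M$, the following are equivalent.
\begin{itemize}
\item[(i)] The class $[g]$ contains a complete metric of positive scalar curvature.
\item[(ii)] The class $[g]$ contains a metric of positive scalar curvature and is conformally parabolic.
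\end{itemize}
\end{theorem}

That (i) implies (ii) follows from a quantitative statement under a weaker curvature assumption. We write $R$ for the scalar curvature. A \emph{region} is a smooth, compact, connected domain whose complement has no precompact component, and $\cp(K,D)$ is the conformal capacity of $K$ relative to $D$; see Definition \ref{def-cap}.

\begin{theorem}\label{decay}
Let $(M,g)$ be an open, orientable Riemannian 3-manifold with $N=N(M)<\infty$. Assume that there are $0\le\gamma<6$ and a compact set $K_0$ such that
\begin{equation}\label{spectral}
\int_M\gamma|\grad\phi|^2+R\phi^2\ge 0\quad\text{for all }\phi\in C_c^\infty(M\setminus K_0).
\end{equation}
Let $K$ be a region with $K_0\subset\inte K$. Then there is a constant $C$ such that every region $D\supset K$ with $r=\dist(K,\bd D)\ge 2$ satisfies
\[
\cp(K,D)\le\frac{8}{8-\gamma}\cdot\frac{4\pi N}{(\log r)^2}+\frac{C}{(\log r)^3}.
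\]
In particular, if $g$ is complete then $M$ is conformally parabolic.
\end{theorem}

The leading constant is sharp for every $\gamma$ and $N$. For $\gamma=0$ and $N=1$ it is the constant of Euclidean space. The conclusion fails for $\gamma=6$, as hyperbolic space shows.

Conformal parabolicity is the hypothesis of several Liouville type theorems, so we obtain the following.

\begin{corollary}\label{liouville}
Let $(M,g)$ be a complete, open, orientable 3-manifold with $N(M)<\infty$. Assume either that $R\ge0$ outside a compact set, or that $M$ is a two-sided minimal hypersurface of finite index in a 4-manifold of non-negative scalar curvature. Then $M$ is conformally parabolic. Every bounded quasiregular map $M\to\R^3$ is constant, and every quasiconformal immersion $M\to S^3$ is injective.
\end{corollary}

The other implication of Theorem \ref{main} carries obstructions for complete metrics over to incomplete ones. Here is an example.

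\begin{corollary}\label{torus}
Let $P\subset T^3$ be a non-empty finite set. No metric of positive scalar curvature on $T^3\setminus P$ is conformally parabolic.
\end{corollary}

Finally, the construction gives more when the Yamabe constant
\[
Y(M,[g])=\inf\left\{\int_M 8|\grad\phi|^2+R\phi^2:\ \phi\in C_c^\infty(M),\ \|\phi\|_{L^6}=1\right\}
\]
is positive.

\begin{theorem}\label{uniform}
Let $M$ be an open, orientable 3-manifold with $N(M)<\infty$, and assume $Y(M,[g])>0$. Then $[g]$ is conformally parabolic if and only if it contains a complete metric with $R\ge1$ and finite volume.
\end{theorem}

\subsection{Background and Discussion}

Blanc and Fiala \cite{BF} and Huber \cite{Huber} proved that a complete open surface of non-negative curvature is parabolic. Fischer-Colbrie and Schoen \cite{FCS} and Fischer-Colbrie \cite{FC} reached the same conclusion for complete minimal surfaces that are stable, or of finite index, in a 3-manifold with $R\ge0$. In dimension $n$, the conformally invariant notion of parabolicity uses the $L^n$ norm of the gradient; see Zorich and Kesel'man \cite{ZK}. It holds when $\ric\ge0$, by volume comparison. Scalar curvature gives no control on the volume of balls, so that argument is not available here.

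Schoen and Yau \cite{SY} studied complete, locally conformally flat manifolds with $R\ge0$, and asked which domains of the sphere carry complete conformal metrics of constant scalar curvature. Labutin \cite{Labutin} answered this for negative curvature. For zero curvature the answer is the following.

\begin{theorem}[Karakhanyan \cite{Kar}]
A domain $U\subset S^n$, $n\ge3$, carries a complete, scalar flat metric conformal to the round metric if and only if the Bessel capacity $C_{1+2/n,\,n/2}(S^n\setminus U)$ vanishes.
\end{theorem}

Kato and Nayatani \cite{KN} treat domains in other closed manifolds, and Ma and Qing \cite{MQ} relate $n$-parabolicity to Huber type theorems in the locally conformally flat setting. These works use a smooth background metric which extends across the ideal boundary, or a developing map. In Theorem \ref{main} the conformal structure may degenerate arbitrarily at infinity. On the other hand, our theorem is restricted to dimension three and to $N(M)<\infty$. Appendix \ref{general} shows that the criterion is false without either restriction, and we do not know what replaces it there.

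Level sets of harmonic functions have been a standard tool for scalar curvature in dimension three since the work of Stern \cite{Stern}. Munteanu and Wang \cite{MW1} found a sharp monotonicity formula for $\int_{\{G=t\}}|\grad G|^2$, where $G$ is a Green's function that tends to zero at infinity. For such $G$, a bound of this integral by a multiple of $t^2$ gives conformal parabolicity, with truncations of $\log G$ as test functions. The same is true of the Geroch monotonicity along a proper weak inverse mean curvature flow \cite{HI}. Completeness alone guarantees neither a decaying Green's function nor a proper flow, and Theorem \ref{decay} needs neither. Recently, Munteanu and Wang \cite{MW2} deduced ordinary ($p=2$) parabolicity from positive lower bounds on $R$, and You and Zhang \cite{YZ} used level sets to study the topology of complete 3-manifolds with $R\ge0$. For stable minimal hypersurfaces, Park and Seo \cite{PS} excluded certain conformal models, namely bounded domains in manifolds of non-positive scalar curvature.

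\begin{rem}
For conformal immersions into the sphere, injectivity under $R\ge0$ is the Liouville theorem of Schoen and Yau \cite{SY}, completed in \cite{LUY,CL}. Corollary \ref{liouville} allows bounded distortion, at the price of assuming $N(M)<\infty$. Corollary \ref{torus} should be compared with the work of Li and Mantoulidis \cite{LM} on isolated singularities of metrics that are bi-Lipschitz to a smooth metric. They also prove rigidity. Our hypothesis is weaker: it holds, for instance, whenever some conformal multiple of the metric is bi-Lipschitz to a smooth one.
\end{rem}

\subsection{Structure of Paper and Outline of Proof}

Section \ref{prelim} fixes notation and bounds the Euler characteristic of level sets by $2N$. Section \ref{critical} proves the integral inequality used in both directions. It is a form of Stern's formula \cite{Stern}, and we treat critical points with the cut-off argument of \cite{AMO,AMMO}.

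In Section \ref{sec-decay} we prove Theorem \ref{decay}. Between $K$ and $\bd D$ we solve a smoothed version of
\[
\lap u=F|\grad u|,\qquad u=1\text{ on }\bd K,\qquad u=1/r\text{ on }\bd D,
\]
where $F$ is comparable to the inverse distance to $\bd D$. This is the spacetime harmonic equation of Hirsch, Kazaras, and Khuri \cite{HKK}. Its use on bands comes from \cite{HKKZ}, and the choice of $F$ is familiar from Gromov's $\mu$-bubbles \cite{Gromov}. The large values of $F$ give the boundary term on $\bd D$ a sign. They also create an interior term in the estimate for $\int|\grad\log u|^3$ which is not small. We cancel it with the divergence of $\beta F\grad\log u$, where $\beta$ is an affine function of $u$. This multiplier has size $r$ on $\bd K$, where $F$ has size $1/r$, so the cost is bounded. We obtain
\[
\int|\grad\log u|^3\le\frac{8}{8-\gamma}\,4\pi N\log r+C.
\]

Section \ref{sec-length} treats the converse. Parabolicity provides bands of small capacity arbitrarily far out. Let $u$ be the 3-harmonic potential of such a band. For a conformal factor of the form $\psi=\varphi(u)|\grad u|^{1/2}$, every curve crossing the band has length at least $\int\varphi^2$ in the metric $\psi^4g$. We show that $\int8|\grad\psi|^2+R\psi^2$ is bounded in terms of $N$ alone. This step is an integrated, regularized form of the differential inequality for 3-harmonic functions of Mazurowski and Yao \cite{MY}. We then replace $\psi$ by a larger supersolution of the conformal Laplacian with almost the same energy bound. As the bands move to infinity, these supersolutions tend to zero locally, so infinitely many of them can be added together. The proofs are assembled in Section \ref{results}.

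\section{Preliminaries}\label{prelim}

Until the appendix, $(M,g)$ is an open, orientable Riemannian 3-manifold with $N=N(M)<\infty$. It is not assumed to be complete. Integrals are taken with respect to the Riemannian measures.

\subsection{Regions and Capacity}

Every compact set lies in the interior of a region. Indeed, one can enclose it in a smooth, compact, connected domain and add the finitely many precompact components of the complement.

\begin{defn}\label{def-cap}
For regions $K\subset\inte D$, let $\cp(K,D)$ be the infimum of $\int_M|\grad\phi|^3$ over all Lipschitz functions with $\phi=1$ on $K$ and $\phi=0$ outside $D$. We call $\Omega=D\setminus\inte K$ a \emph{band}.
\end{defn}

Thus $M$ is conformally parabolic if and only if $\inf_D\cp(K,D)=0$ for every region $K$. It is enough to check this for large $K$. A band may be disconnected. Each of its components meets $\bd K$, since $D$ is connected, and meets $\bd D$, since $M\setminus K$ has no precompact component.

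\begin{lem}\label{euler}
Every region $U$ satisfies $\chi(\bd U)\le2N$.
\end{lem}

\begin{proof}
Let $S_1,\dots,S_k$ be the components of $\bd U$ with the boundary orientation, and suppose that $\sum a_i[S_i]=0$ in $H_2(M;\R)$. Fix $i\ne j$. Since $U$ is connected and no component of its complement is precompact, there is a proper curve $\R\to M$ which enters $U$ through $S_i$, leaves through $S_j$, and meets $\bd U$ nowhere else. Taking intersection numbers with this curve gives $a_i=a_j$. Hence the relations among the classes $[S_i]$ form a space of dimension at most one, and at most $N$ of the $S_i$ are spheres. The other components are orientable and have $\chi\le0$.
\end{proof}

\subsection{Admissible Functions}

\begin{defn}
A function $w\in C^\infty(\Omega)$ on a band is \emph{admissible} if $w=0$ on $\bd K$, $w$ equals a constant $T>0$ on $\bd D$, and $|\lap w|\le C|\grad w|$ for some constant $C$.
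\end{defn}

An admissible function solves a linear equation $\lap w=\langle X,\grad w\rangle$ with $X$ bounded. By the strong maximum principle and the Hopf lemma, $0<w<T$ in the interior and $\grad w\neq0$ on $\bd\Omega$. Let $t\in(0,T)$ be a regular value and let $\Sigma_t=\{w=t\}$. By the maximum principle, each component of $\{w<t\}$ meets $\bd K$ and each component of $\{w>t\}$ meets $\bd D$. So $K\cup\{w\le t\}$ is a region, and Lemma \ref{euler} gives
\begin{equation}\label{chi}
\chi(\Sigma_t)\le2N.
\end{equation}

At points where $\grad w\ne0$ we write
\[
s=|\grad w|,\qquad\nu=\frac{\grad w}{s},\qquad H=\dv\nu,\qquad b=\bd_\nu\log s.
\]
We let $A$, $\kappa$, and $\grad^\top$ denote the second fundamental form, the Gauss curvature, and the gradient of the level sets. Then
\begin{equation}\label{basic}
\lap w=s(H+b),\qquad\frac{|\grad s|^2}{s}=s\big(|\grad^\top\log s|^2+b^2\big).
\end{equation}
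Expressions that are undefined at critical points are integrated over $\{s>0\}$ only. The outward unit normal of $\Omega$ is denoted by $n$, so $n=\nu$ on $\bd D$ and $n=-\nu$ on $\bd K$.

\subsection{The Model Case}

Consider the conical end $d\rho^2+a^2\rho^2g_{S^2}$, $\rho\ge\frac12$. Its scalar curvature is $2(a^{-2}-1)\rho^{-2}$. For $a^2=8/(8-\gamma)$ this equals $-\gamma/(4\rho^2)$, and \eqref{spectral} is Hardy's inequality. The function $\log\rho$ is 3-harmonic, so the band $\{1\le\rho\le e^T\}$ has capacity $4\pi a^2/T^2$. Attaching $N$ such ends to a 3-sphere with $N$ balls removed gives a manifold with $N(M)=N$. This shows that the leading constant in Theorem \ref{decay} cannot be lowered. Note that $w=\log\rho$ satisfies $H=2s$ on the cone.

\section{An Integral Inequality in the Presence of Critical Points}\label{critical}

\begin{prop}\label{key}
Let $w$ be admissible and let $\Phi\ge0$ be smooth on $[0,T]$. Then $\Phi(w)sH^2$ and $\Phi(w)|\grad s|^2/s$ are integrable, and
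\begin{multline*}
\int_\Omega\Phi(w)\,s\left(\frac R2+|\grad^\top\log s|^2-\frac{H^2}{4}-Hb\right)-\int_\Omega\Phi'(w)Hs^2\\
\le4\pi N\int_0^T\Phi(t)\,dt-\int_{\bd\Omega}\Phi(w)Hs\,\langle\nu,n\rangle.
\end{multline*}
\end{prop}

\begin{proof}
On $\{s>0\}$ define $X=\grad s-(\lap w)\nu=\grad^\top s-Hs\,\nu$. Since $|\grad^2w|^2-|\grad s|^2=s^2|A|^2+|\grad^\top s|^2$, the Bochner formula gives
\begin{equation}\label{divX}
\dv X=s\big(|A|^2+|\grad^\top\log s|^2\big)+\big(s\ric(\nu,\nu)-H\lap w\big).
\end{equation}
The first term is non-negative. The second is bounded, because $Hs=\lap w-\grad^2w(\nu,\nu)$ and $\lap w/s$ are bounded.

Fix a smooth, non-decreasing function $\eta$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and put $\eta_k=\eta(2^ks)$. Then $\eta_k\Phi(w)X$ extends smoothly by zero to $\Omega$, and $\eta_k=1$ on $\bd\Omega$ for large $k$. We have
\[
\dv\big(\eta_k\Phi X\big)=\eta_k\big(\Phi\dv X-\Phi'Hs^2\big)+2^k\eta'(2^ks)\,\Phi\,\langle X,\grad s\rangle.
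\]
Moreover,
\[
\langle X,\grad s\rangle=|\grad s|^2-(\lap w)\,\bd_\nu s\ge-\tfrac14(\lap w)^2\ge-Cs^2.
\]
Since $s\le2^{1-k}$ wherever $\eta'(2^ks)\neq0$, the last term in the divergence is at least $-C2^{-k}$. Now integrate and let $k\to\infty$, using monotone convergence for the first term of \eqref{divX} and dominated convergence for the bounded terms. This gives
\begin{equation}\label{intX}
\int_\Omega\Phi\dv X-\Phi'Hs^2\le-\int_{\bd\Omega}\Phi Hs\,\langle\nu,n\rangle.
\end{equation}
In particular, $\Phi s|A|^2$ and $\Phi s|\grad^\top\log s|^2$ are integrable. So is $\Phi sb^2$, since $H+b$ is bounded.

The Gauss equation shows that $\Phi s\kappa$ is integrable and that
\[
|A|^2+\ric(\nu,\nu)=\frac R2-\kappa+\frac{H^2+|A|^2}{2}\ge\frac R2-\kappa+\frac34H^2.
\]
Together with \eqref{basic} and \eqref{divX}, this yields
\[
\dv X\ge s\left(\frac R2-\kappa+|\grad^\top\log s|^2-\frac{H^2}{4}-Hb\right).
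\]
Almost every $t$ is a regular value by Sard's theorem. The co-area formula, the Gauss--Bonnet theorem, and \eqref{chi} therefore give
\[
\int_\Omega\Phi s\kappa=2\pi\int_0^T\Phi(t)\chi(\Sigma_t)\,dt\le4\pi N\int_0^T\Phi(t)\,dt.
\]
Inserting the last two displays into \eqref{intX} proves the proposition.
\end{proof}

\section{Decay of the Capacity at Infinity}\label{sec-decay}

In this section we assume the hypotheses of Theorem \ref{decay}, and we fix the regions $K$ and $D$. Set
\[
T=\log r,\qquad c=2-\frac\gamma4,\qquad\lambda=\frac{2}{6-\gamma}.
\]
If $\gamma>0$, then \eqref{spectral} gives a positive solution of $-\gamma\lap h+Rh=0$ on each component of $M\setminus K_0$. This is \cite[Theorem 1]{FCS}, whose proof by exhaustion does not use completeness. Put $Z=\grad\log h$ in this case, and $Z=0$ if $\gamma=0$. In both cases $Z$ is independent of $D$, and
\begin{equation}\label{Z}
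R\ge\gamma\big(\dv Z+|Z|^2\big)\quad\text{on }M\setminus K_0.
\end{equation}

\subsection{The auxiliary equation}

Let $\rho=\dist(\cdot,\bd D)$ on $\Omega$. Choose $a\in(0,1)$ so small that $\rho$ is smooth, with $|\grad\rho|=1$ and $|\lap\rho|\le1/a$, on the collar $\{\rho\le a\}$. Let $0<\delta\le a/2$. Choose a smooth function $\tilde\rho$ on $\Omega$ with $\rho+\delta\le\tilde\rho\le\rho+2\delta$ and $|\grad\tilde\rho|\le2$, and set $F=4/\tilde\rho$. Then
\begin{equation}\label{F}
|\grad F|\le\frac{F^2}{2},\qquad F\le\frac4r\ \text{ on }\bd K,\qquad F\ge\frac2a\ \text{ on }\{\rho\le a\},\qquad F\ge\frac2\delta\ \text{ on }\bd D.
\end{equation}

\begin{lem}\label{aux}
For each $\eps\in(0,1)$ there are an admissible function $w$ with $w=T$ on $\bd D$ and a function $\theta\colon\Omega\to[0,1]$ such that
\[
\lap w=s^2-\theta Fs,\qquad(1-\theta)s\le r\eps,\qquad s\le r/a\ \text{ on }\bd D.
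\]
\end{lem}

\begin{proof}
Let $\omega(p)=|p|^2/\sqrt{|p|^2+\eps^2}$, and consider the problem
\[
\lap u=F\,\omega(\grad u)\ \text{ in }\Omega,\qquad u=1\ \text{ on }\bd K,\qquad u=1/r\ \text{ on }\bd D.
\]
The function $\omega$ is smooth and $0\le\omega(p)\le|p|$. If the right hand side and the boundary data are multiplied by $\tau\in[0,1]$, then every solution takes values in $[0,1]$ by the maximum principle. The $W^{2,q}$ estimates and interpolation then bound it in $C^{1,\alpha}(\Omega)$, uniformly in $\tau$. Hence the Leray--Schauder theorem gives a solution $u$. It is smooth up to the boundary by Schauder theory, and $1/r\le u\le1$.

On the collar $\{\rho\le a\}$, the function $\bar u=1/r+\rho/a$ satisfies
\[
\lap\bar u\le\frac1{a^2}\le\frac2a\cdot\frac{1}{\sqrt2\,a}\le F\,\omega(\grad\bar u),
\]
and $\bar u\ge u$ on the boundary of the collar. Since $\omega$ is Lipschitz, the comparison principle gives $u\le\bar u$ on the collar. Thus $|\grad u|\le1/a$ on $\bd D$.

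Now put $w=-\log u$ and $\theta=|\grad u|/\sqrt{|\grad u|^2+\eps^2}$. Then $\lap w=s^2-\theta Fs$, so $w$ is admissible. The two inequalities follow from $s\le r|\grad u|$ and $(1-\theta)|\grad u|\le\eps$.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{energy}
If $\delta$ is small enough, and then $\eps$ is small enough, the function $w$ of Lemma \ref{aux} satisfies
\[
\frac c2\int_\Omega|\grad w|^3\le4\pi NT+C_1,
\]
where $C_1$ is independent of $D$.
\end{prop}

\begin{proof}
The function $s$ is Lipschitz, and $\grad s=0$ almost everywhere on $\{s=0\}$. Multiply \eqref{Z} by $s/2$, integrate by parts, and use $s|Z|^2-\langle Z,\grad s\rangle\ge-|\grad s|^2/(4s)$. This gives
\[
\int_\Omega\frac R2\,s\ge\frac\gamma2\int_{\bd\Omega}s\langle Z,n\rangle-\frac\gamma8\int_\Omega s\big(|\grad^\top\log s|^2+b^2\big).
\]
Combine this with Proposition \ref{key} for $\Phi=1$, and drop the term $(1-\gamma/8)s|\grad^\top\log s|^2\ge0$. We get
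\begin{equation}\label{step1}
\int_\Omega s\left(-\frac{H^2}4-Hb-\frac\gamma8b^2\right)\le4\pi NT-\int_{\bd\Omega}s\left(H+\frac\gamma2\langle Z,\nu\rangle\right)\langle\nu,n\rangle.
\end{equation}

Define
\[
\beta(t)=(1+\lambda)e^{T-t}-1,\qquad W=\big(s-\beta(w)F\big)\grad w.
\]
Note that $\beta+\beta'=-1$ and $\lambda\le\beta\le(1+\lambda)r$ on $[0,T]$. The vector field $W$ is $C^1$, and its divergence vanishes where $s=0$. Adding $c\int_\Omega\dv W=c\int_{\bd\Omega}\langle W,n\rangle$ to \eqref{step1}, we obtain
\begin{equation}\label{step2}
\int_\Omega s\,(I_1+cI_2)\le4\pi NT+\int_{\bd\Omega}sB\,\langle\nu,n\rangle,
\end{equation}
where
\begin{align*}
I_1&=-\frac{H^2}4-Hb-\frac\gamma8b^2+cs(H+2b),\\
I_2&=-\frac1s\dv\big(\beta(w)F\grad w\big),\\
B&=cs-c\beta F-H-\frac\gamma2\langle Z,\nu\rangle.
\end{align*}
Here we used $\dv(s\grad w)=s^2(H+2b)$.

To estimate $I_1$, write $x=H-2s$ and $f=\theta F$. By \eqref{basic} and the equation for $w$, we have $b=-(s+x+f)$. Expanding, and using $c=2-\gamma/4$, we find
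\[
I_1=\frac c2s^2-csf+\frac{6-\gamma}8x^2+\frac{4-\gamma}4xf-\frac\gamma8f^2.
\]
Since $\gamma<6$, we may minimize over $x$. The resulting coefficient of $f^2$ is
\[
-\frac{(4-\gamma)^2}{8(6-\gamma)}-\frac\gamma8=-\frac{c}{6-\gamma}.
\]
As $0\le f\le F$, it follows that
\[
I_1\ge c\left(\frac{s^2}2-sF-\frac{F^2}{6-\gamma}\right).
\]
For $I_2$, the equation for $w$ and the first inequality in \eqref{F} give
\[
I_2=-(\beta+\beta')sF+\beta\big(\theta F^2-\bd_\nu F\big)\ge sF+\frac{F^2}{6-\gamma}-\beta(1-\theta)F^2,
\]
where we used $\beta/2\ge\lambda/2=1/(6-\gamma)$. Adding the two estimates, we arrive at
\begin{equation}\label{step3}
s\,(I_1+cI_2)\ge\frac c2s^3-c(1+\lambda)r^2F^2\eps.
\end{equation}

It remains to control the boundary terms. On $\bd D$ we have $\langle\nu,n\rangle=1$, $\beta=\lambda$, $s\le r/a$, and $F\ge2/\delta$. The quantities $H$ and $\langle Z,\nu\rangle$ there do not depend on $\delta$ or $\eps$. So we can fix $\delta$ so small that $B\le0$ on $\bd D$ for all $\eps\in(0,1)$. On $\bd K$ we have $\langle\nu,n\rangle=-1$ and $\beta F\le4(1+\lambda)$. Hence
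\[
-sB\le s(\Lambda-cs)\le\frac{\Lambda^2}{4c},\qquad\text{where }\Lambda=|H|+\frac\gamma2|Z|+4c(1+\lambda).
\]
The function $\Lambda$ on $\bd K$ does not depend on $D$. Finally, choose $\eps$ so small that the integral of the last term in \eqref{step3} is at most $1$ in absolute value. Then \eqref{step2} gives the proposition with $C_1=1+\frac1{4c}\int_{\bd K}\Lambda^2$.
\end{proof}

\section{Lengthening the Ends}\label{sec-length}

Throughout this section we assume that $R>0$ and that $M$ is conformally parabolic. Write
\[
L=-8\lap+R,\qquad E(\phi_1,\phi_2)=\int_M8\langle\grad\phi_1,\grad\phi_2\rangle+R\phi_1\phi_2,\qquad E(\phi)=E(\phi,\phi).
\]
For $V>0$, the metric $V^4g$ has scalar curvature $V^{-5}LV$ and length element $V^2\,d\ell$. We say that a function $\psi\ge0$ \emph{stretches} the band $\Omega=D\setminus\inte K$ if $\int\psi^2\,d\ell\ge1$ along every curve in $\Omega$ from $\bd K$ to $\bd D$.

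\subsection{Stretching a band with bounded energy}

\begin{prop}\label{stretch}
There is a constant $C_2$, depending only on $N$, with the following property. For every region $K$ there are a band $\Omega=D\setminus\inte K$ and a non-negative function $\psi\in C_c^\infty(\inte\Omega)$ which stretches $\Omega$ and satisfies $E(\psi)\le C_2$.
\end{prop}

\begin{proof}
By parabolicity, choose $D$ with $\cp(K,D)<1$. Let $w$ minimize $\int_\Omega(|\grad w|^2+\eps^2)^{3/2}$ among functions with $w=0$ on $\bd K$ and $w=1$ on $\bd D$. Put $m=\sqrt{s^2+\eps^2}$. For small $\eps>0$ we have $\int_\Omega m^3\le1$. The minimizer solves $\dv(m\grad w)=0$. It is $C^{1,\alpha}$ up to the boundary \cite{Lieberman}, and hence smooth by Schauder theory, because the equation is non-degenerate. With $\mu=s^2/m^2\in[0,1]$, the equation reads
\[
\lap w=-\mu\,\grad^2w(\nu,\nu),\qquad\text{or equivalently}\qquad H=-(1+\mu)b.
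\]
The first form shows that $w$ is admissible. The second gives
\[
|H|\le2|b|,\qquad-\frac{H^2}4-Hb=\frac{(1+\mu)(3-\mu)}4\,b^2\ge\frac34b^2.
\]

Fix once and for all a non-negative $\varphi\in C_c^\infty((0,1))$ with $\int_0^1\varphi^2=1$, and let $\Gamma=\max|\varphi'|^2$. We apply Proposition \ref{key} with $\Phi=\varphi^2$, so that there is no boundary term. Observe that
\[
|\Phi'Hs^2|\le4|\varphi\varphi'b|s^2\le\tfrac14\varphi^2sb^2+16\,\Gamma s^3.
\]
Using \eqref{basic} and $\int_\Omega s^3\le1$, we obtain
\begin{equation}\label{stretch1}
\frac12\int_\Omega\varphi(w)^2\left(Rs+\frac{|\grad s|^2}{s}\right)\le4\pi N+16\,\Gamma.
\end{equation}

Now let $\psi=\varphi(w)\,m^{1/2}\in C_c^\infty(\inte\Omega)$. We have $|\grad m^{1/2}|^2\le|\grad s|^2/(4s)$ where $s>0$, and $\grad m^{1/2}=0$ where $s=0$. Also $m\le s+\eps$. Therefore
\[
8|\grad\psi|^2+R\psi^2\le4\varphi^2\left(Rs+\frac{|\grad s|^2}s\right)+16\,\Gamma m^3+\eps R\varphi^2.
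\]
For small $\eps$, inequality \eqref{stretch1} gives $E(\psi)\le32\pi N+144\,\Gamma+1$. Along any curve from $\bd K$ to $\bd D$,
\[
\int\psi^2\,d\ell\ge\int\varphi(w)^2|\grad w|\,d\ell\ge\int_0^1\varphi(t)^2\,dt=1.\qedhere
\]
\end{proof}

\subsection{Passing to supersolutions}

Let $\HH$ be the completion of $C_c^\infty(M)$ with respect to $E$. Since $R>0$, it is a Hilbert space which embeds continuously in $W^{1,2}_{\mathrm{loc}}(M)$. It contains the positive and negative parts of its elements. The next lemma is the usual penalization of an obstacle problem.

\begin{lem}\label{obstacle}
Let $K$ be compact and let $\psi\in C_c^\infty(M\setminus K)$ be non-negative. Then there is a smooth $v\in\HH$ such that
\[
v\ge\psi,\qquad Lv\ge0,\qquad Lv=0\ \text{ on }K,\qquad E(v)\le E(\psi)+1.
\]
\end{lem}

\begin{proof}
Choose $q\in C_c^\infty(M\setminus K)$ with $q\ge\max(L\psi,0)$, and choose $\delta>0$ with $2\delta\int q\le1$. Let $\Theta$ be a smooth convex function on $\R$ with $\Theta=0$ on $(-\infty,-\delta]$ and $\Theta'=1$ on $[0,\infty)$. Then $0\le\Theta'\le1$ and $\Theta(0)\le\delta$. The functional
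\[
J(v)=\frac12E(v)+\int_Mq\,\Theta(\psi-v)
\]
is convex, continuous, and coercive on $\HH$, so it has a minimizer $v$. Comparison with $\psi$ gives $E(v)\le2J(\psi)\le E(\psi)+1$. The Euler--Lagrange equation is
\[
E(v,\phi)=\int_Mq\,\Theta'(\psi-v)\,\phi\quad\text{for all }\phi\in\HH.
\]
Thus $Lv=q\,\Theta'(\psi-v)$, and $v$ is smooth by elliptic regularity. For $\phi=(\psi-v)_+$ we have $\Theta'(\psi-v)=1$ on $\{\phi>0\}$, and so
\[
E(\phi)=E(\psi-v,\phi)=\int_M(L\psi-q)\phi\le0.
\]
Hence $v\ge\psi$.
\end{proof}

\begin{prop}\label{sequence}
There are disjoint bands $\Omega_j=D_j\setminus\inte K_j$, with the regions $K_j$ increasing and exhausting $M$, and smooth non-negative functions $v_j\in\HH$, such that $v_j$ stretches $\Omega_j$ and
\[
Lv_j\ge0,\qquad E(v_j)\le C_2+1,\qquad v_j\to0\ \text{ in }C^\infty_{\mathrm{loc}}(M).
\]
\end{prop}

\begin{proof}
Choose the regions inductively, with $D_j\subset\inte K_{j+1}$ and $\bigcup K_j=M$. Apply Proposition \ref{stretch} and Lemma \ref{obstacle} to $K_j$ to obtain $D_j$ and $v_j$. Only the convergence remains to be shown. For fixed $\phi\in C_c^\infty(M)$, we have $E(v_j,\phi)=0$ as soon as $\phi$ is supported in $K_j$. Since the $v_j$ are bounded in $\HH$ and $C_c^\infty(M)$ is dense, $v_j\to0$ weakly in $\HH$. By Rellich's theorem, $v_j\to0$ in $L^2_{\mathrm{loc}}$. Interior estimates for the equation $Lv_j=0$ on $K_j$ upgrade this to smooth local convergence.
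\end{proof}

\section{Proof of Main Theorems}\label{results}

We begin with the capacity estimate.

\begin{proof}[Proof of Theorem \ref{decay}]
Let $w$ be as in Proposition \ref{energy}. Extend $1-w/T$ by $1$ on $K$ and by $0$ outside $D$. Using it as a test function, we get
\[
\cp(K,D)\le\frac1{T^3}\int_\Omega|\grad w|^3\le\frac2c\left(\frac{4\pi N}{T^2}+\frac{C_1}{T^3}\right).
\]
This is the stated bound, since $2/c=8/(8-\gamma)$ and $T=\log r$. If $g$ is complete, then closed bounded sets are compact, so there are regions $D$ with $r$ arbitrarily large. Every compact set lies in a region $K$ as in the theorem, so $M$ is conformally parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{decay} with $\gamma=0$ shows that (i) implies (ii). Conversely, assume (ii), and let $g$ be a metric in the class with $R>0$. Take $v_j$ from Proposition \ref{sequence}. After passing to a subsequence, the series
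\[
V=1+\sum_{j=1}^\infty v_j
\]
converges in $C^\infty_{\mathrm{loc}}(M)$. Then $LV\ge R>0$, so $V^4g$ has positive scalar curvature. A divergent curve crosses all but finitely many of the disjoint bands $\Omega_j$. Since $V\ge v_j$, each crossing has length at least $1$ in the metric $V^4g$. Thus every divergent curve has infinite length, and $V^4g$ is complete.
\end{proof}

Next we deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{liouville}]
In the first case, \eqref{spectral} holds with $\gamma=0$. In the second case, finite index implies stability outside a compact set \cite{FC}. Let $\bar R\ge0$ be the ambient scalar curvature and let $\mathrm{II}$ be the second fundamental form of $M$. By the Gauss equation, the stability inequality reads
\[
\int_M|\grad\phi|^2\ge\frac12\int_M\big(\bar R-R+|\mathrm{II}|^2\big)\phi^2.
\]
So \eqref{spectral} holds with $\gamma=2$. In both cases $M$ is conformally parabolic by Theorem \ref{decay}.

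The other assertions follow from two known results. First, a quasiregular map from a conformally parabolic manifold to one that is not conformally parabolic, such as a ball in $\R^3$, is constant \cite{CHS}. Second, by the theorem of Gromov and Zorich \cite{Zorich}, a quasiconformal immersion of a conformally parabolic $n$-manifold into a simply connected $n$-manifold is injective when $n\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
The manifold $T^3\setminus P$ has $N<\infty$. If it had a conformally parabolic metric of positive scalar curvature, then Theorem \ref{main} would give a complete one. But $T^3\setminus P=T^3\#(S^3\setminus P)$, and no connected sum of $T^3$ with another 3-manifold carries a complete metric of positive scalar curvature \cite{CL}.
\end{proof}

It remains to treat the case of positive Yamabe constant.

\begin{proof}[Proof of Theorem \ref{uniform}]
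One direction follows from Theorem \ref{main}. For the other, assume that $[g]$ is conformally parabolic and that $Y=Y(M,[g])>0$.

We first arrange that $R>0$. Fix a smooth positive function $f\in L^{6/5}(M)$, and solve $Lz_k=f$ with zero boundary values on an increasing exhaustion by regions. Since $Y>0$, the solutions exist, are positive, increase with $k$, and satisfy $\|z_k\|_{L^6}\le Y^{-1}\|f\|_{L^{6/5}}$. Their limit is a smooth positive solution of $Lz=f$. Replace $g$ by $z^4g$.

Now $Y\|v\|_{L^6}^2\le E(v)$ for all $v\in\HH$. For $f\in L^{6/5}$, let $\mathcal Gf\in\HH$ be defined by $E(\mathcal Gf,\phi)=\int f\phi$ for all $\phi\in\HH$. Then $\|\mathcal Gf\|_{L^6}\le Y^{-1}\|f\|_{L^{6/5}}$. Testing with the negative part of $\mathcal Gf$ shows that $\mathcal Gf\ge0$ when $f\ge0$.

The functions $v_j$ of Proposition \ref{sequence} are bounded in $L^6$ and tend to zero pointwise. By the Brezis--Lieb lemma \cite{BL}, for any fixed $S\in L^6$ and $t>0$,
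\[
\|S+tv_j\|_{L^6}^6-\|S\|_{L^6}^6-t^6\|v_j\|_{L^6}^6\to0\quad\text{as }j\to\infty.
\]
We can therefore choose a subsequence inductively so that, after relabeling, the series $\sum j^{-1/2}v_j$ converges in $C^\infty_{\mathrm{loc}}$ and
\[
\Big\|\sum_jj^{-1/2}v_j\Big\|_{L^6}^6\le\sum_j\big(Cj^{-3}+2^{-j}\big)<\infty.
\]
Pick $\alpha>0$ with $(2\alpha)^5\le Y\alpha$, and let $V_0$ be a positive multiple of this series with $\|V_0\|_{L^6}\le\alpha$. Then $LV_0\ge0$, and $V_0>0$ by the strong maximum principle. The metric $V_0^4g$ is complete, because crossing $\Omega_j$ costs length at least a fixed multiple of $1/j$.

Define $V_{k+1}=V_0+\mathcal G(V_k^5)$. By induction, the sequence increases and $\|V_k\|_{L^6}\le2\alpha$. Its limit satisfies $V=V_0+\mathcal G(V^5)$. So $V\in W^{1,2}_{\mathrm{loc}}\cap L^6$ is a weak solution of
\[
LV=LV_0+V^5.
\]
Since $V^4\in L^{3/2}$, the Brezis--Kato estimate \cite{BK} gives $V\in L^p_{\mathrm{loc}}$ for all $p<\infty$, and hence $V$ is smooth. The metric $V^4g$ has scalar curvature at least $1$ and volume at most $(2\alpha)^6$. It is complete because $V\ge V_0$.
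\end{proof}

\appendix

\section{General Open Manifolds}\label{general}

Here we examine the hypotheses of the main theorems. We use the following observation. Suppose that the Laplacian of an $n$-manifold satisfies $\int|\grad\phi|^2\ge\lambda_0\int\phi^2$ for compactly supported $\phi$, with $\lambda_0>0$. Applying this to $|\phi|^{n/2}$ and using H\"older's inequality gives $\|\phi\|_{L^n}\le C\|\grad\phi\|_{L^n}$. So the manifold is not conformally parabolic.

\begin{ex}[The range of $\gamma$]
Hyperbolic 3-space has $\lambda_0=1$ and $R=-6$. It satisfies \eqref{spectral} with $\gamma=6$ and is not conformally parabolic.
\end{ex}

\begin{ex}[Infinitely many spheres]
Give the connected sum of four copies of $S^2\times S^1$ a metric of positive scalar curvature. Consider a regular covering whose deck group is the product of two free groups of rank two. It is complete, has one end, and has uniformly positive scalar curvature. The deck group is not amenable, so $\lambda_0>0$ by the theorem of Brooks \cite{Brooks}. Thus (i) does not imply (ii) in Theorem \ref{main} if $N(M)$ is allowed to be infinite.
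\end{ex}

\begin{ex}[Higher dimensions]
For $n\ge4$, the product of the hyperbolic plane with a small round $S^{n-2}$ is complete, simply connected, and of finite topological type. It has positive scalar curvature and $\lambda_0=1/4$.
\end{ex}

\begin{ex}[Non-negative scalar curvature]
A flat 3-torus with one point removed is scalar flat and conformally parabolic. Every positive superharmonic function on it is constant, so its conformal class contains no complete metric with $R\ge0$. Hence ``positive'' cannot be replaced by ``non-negative'' in both parts of Theorem \ref{main}.
\end{ex}

Orientability, by contrast, is only a convenience. Theorem \ref{main} holds for a non-orientable $M$ whose orientable double cover $\widetilde M$ has $N(\widetilde M)<\infty$. Indeed, $M$ is conformally parabolic if and only if $\widetilde M$ is. If $V$ is the conformal factor constructed on $\widetilde M$ and $\iota$ is the deck transformation, then $V+V\circ\iota$ descends to $M$ and defines a complete metric of positive scalar curvature.

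\begin{thebibliography}{99}

\bibitem{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri, and F. Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{AMO} V. Agostiniani, L. Mazzieri, and F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{BF} C. Blanc and F. Fiala, \emph{Le type d'une surface et sa courbure totale}, Comment. Math. Helv. \textbf{14} (1941/42), 230--233.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{Brooks} R. Brooks, \emph{The bottom of the spectrum of a Riemannian covering}, J. Reine Angew. Math. \textbf{357} (1985), 101--114.

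\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. \textbf{199} (2024), 707--740.

\bibitem{CHS} T. Coulhon, I. Holopainen, and L. Saloff-Coste, \emph{Harnack inequality and hyperbolicity for subelliptic $p$-Laplacians with applications to Picard type theorems}, Geom. Funct. Anal. \textbf{11} (2001), 1139--1191.

\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HKK} S. Hirsch, D. Kazaras, and M. Khuri, \emph{Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. \textbf{122} (2022), 223--258.

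\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, \emph{Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

\bibitem{Huber} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Kar} A. Karakhanyan, \emph{Singular Yamabe problem for scalar flat metrics on the sphere}, arXiv:1711.01669.

\bibitem{KN} S. Kato and S. Nayatani, \emph{Complete conformal metrics with prescribed scalar curvature on subdomains of a compact manifold}, Nagoya Math. J. \textbf{132} (1993), 155--173.

\bibitem{Labutin} D. Labutin, \emph{Thinness for scalar-negative singular Yamabe metrics}, arXiv:math/0506226.

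\bibitem{LUY} M. Lesourd, R. Unger, and S.-T. Yau, \emph{Positive scalar curvature on noncompact manifolds and the Liouville theorem}, arXiv:2009.12618.

\bibitem{LM} C. Li and C. Mantoulidis, \emph{Positive scalar curvature with skeleton singularities}, Math. Ann. \textbf{374} (2019), 99--131.

\bibitem{Lieberman} G. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{MQ} S. Ma and J. Qing, \emph{On Huber's type theorems in general dimensions}, arXiv:2012.01621.

\bibitem{MY} L. Mazurowski and X. Yao, \emph{Mass, conformal capacity, and the volumetric Penrose inequality}, arXiv preprint, 2024.

\bibitem{MW1} O. Munteanu and J. Wang, \emph{Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.

\bibitem{MW2} O. Munteanu and J. Wang, \emph{Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

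\bibitem{PS} J. Park and K. Seo, \emph{Conformal structures and rigidity of complete stable minimal hypersurfaces}, arXiv:2609.17078.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{YZ} J. You and H. Zhang, \emph{Topological rigidity of contractible 3-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\bibitem{Zorich} V. A. Zorich, \emph{Quasiconformal immersions of Riemannian manifolds and a Picard type theorem}, Funct. Anal. Appl. \textbf{34} (2000), 188--196.

\bibitem{ZK} V. A. Zorich and V. M. Kesel'man, \emph{On the conformal type of a Riemannian manifold}, Funct. Anal. Appl. \textbf{30} (1996), 106--117.

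\end{thebibliography}

\end{document}
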